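# Optimal Number of Runs for the Read-out of Amplitude-Encoded Fields in Quantum Computational Fluid Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum algorithm that stores a flow field in $\tilde n$ amplitudes has to be executed many times before the field is known classically. For obtaining all basis state probabilities up to $\epsilon/\tilde n$, Kösel, Ewert and Delfs derived a sufficient number of runs of order $\tilde n^2\ln(\tilde n)/\epsilon^2$ and observed a scaling like $\tilde n\ln\tilde n$ for equal probabilities. The best known procedures that use the circuit and its inverse coherently need $O(\tilde n\ln(\tilde n)/\epsilon)$ runs. Here it is proved that $O(\tilde n/\epsilon)$ such runs suffice for every state, and the optimal dependence on the failure probability is found. For real fields without dominant peaks, the leading constant is determined as well: $(\pi+o(1))\,\tilde n/\epsilon$ runs are necessary and sufficient. For the signed amplitudes, the constant is $\pi/2$. In contrast, no measurement of independently prepared states avoids the logarithm. The method also removes the logarithm of the dimension from the estimation of many expectation values with a known bound on their total variance, which is applied to the lattice Boltzmann method.

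## I. Introduction

A register of $n$ qubits is described by $\tilde n=2^n$ amplitudes, which makes quantum computing attractive for the large data fields of computational fluid dynamics (CFD). These amplitudes are not directly accessible, however. If the whole field is wanted, the cost of the flow solver is multiplied by the number of runs needed for the read-out.

H. A. Kösel et al. [1] asked how many runs $N$ give all basis state probabilities up to $\epsilon/\tilde n$ with a failure probability of at most $\delta$. They showed that

$$N\ge\frac{\tilde n^2}{2\epsilon^2}\ln\frac{2(\tilde n-1)}{\delta}\tag{1}$$

is sufficient, inferred the law $\tilde n\ln\tilde n$ from simulations with equal probabilities, and asked for a better bound.

Fewer runs are needed if the circuit and its inverse serve as subroutines, as in amplitude estimation [2]. Building on the gradient algorithm of S. P. Jordan [3], J. van Apeldoorn [4] obtained the order $\tilde n/\epsilon$ for the probabilities, and J. van Apeldoorn et al. [5] obtained it for the amplitudes. In both works, the upper and lower bounds agree only up to logarithmic factors. Such factors also remain for general observables [6], for multivariate means [7] and in recent work on ground states [8]. The sharpest bound known to me follows from the mean estimator of L. Tang [9] and reads $O(\tilde n\ln(\tilde n/\delta)/\epsilon)$. Its logarithm stems from a union bound over the estimated values, and its removal is described in [9] as a difficult open problem.

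The present work removes this logarithm and determines the optimal number of runs. Section II – *Theoretical Considerations* states and proves the main result, with two technical steps placed in the appendices. Section III – *Comparison with the Empirical Study* evaluates the bounds for the parameters of [1]. Section IV – *Extension to General Observables and the Lattice Boltzmann Method* treats fields that are entangled with further qubits. Section V – *Conclusion* summarizes the results and their limits.

## II. Theoretical Considerations

Subsection A defines the tasks and states the main result. Subsection B treats the setting of [1]. Subsection C constructs the new procedure, and subsection D shows that it is optimal.

### A. Read-out Tasks and Main Result

The flow solver is a unitary $U$, treated as a black box, with

$$U|0\rangle=|a\rangle=\sum_{i=0}^{\tilde n-1}a_i|i\rangle,\qquad p_i=|a_i|^2 .$$

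Work qubits are allowed if they end in $|0\rangle$. For $0<\epsilon\le1$ and $0<\delta\le1/2$, two tasks are considered, each to be solved with probability at least $1-\delta$:

* **Task P**, the task of [1]: find all $p_i$ up to $\epsilon/\tilde n$, given a bound $q\in[2/\tilde n,1]$ on $\max_ip_i$. The choice $q=1$ admits all states.
* **Task A**: find all $a_i$ up to $\epsilon/\sqrt{\tilde n}$, i.e. every field value up to $\epsilon$ times the root mean square of the field.

'Sampling' means any joint measurement of $N$ copies of $|a\rangle$. 'Coherent read-out' means the access model of [4–7, 9]. In it, a 'run' is one possibly controlled application of $U$ or $U^\dagger$, and operations independent of $U$ are not counted.

Let $N_P$ and $N_A$ be the smallest worst-case numbers of runs with which a coherent read-out solves the two tasks for real amplitudes. Set

$$\rho=\sqrt q\,\ln(2/\delta),\qquad \rho_0=\ln(2/\delta)/\sqrt{\tilde n}.$$

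All constants implied by $O$, $\Omega$ and $\Theta$ are absolute.

**Theorem 1.**

(i) For all parameters,

$$N_P\le\frac{\tilde n}{\epsilon}\Big[\pi+O\big(\epsilon^{1/3}+\rho^{2/5}+\rho\big)\Big],\qquad N_A\le\frac{\tilde n}{\epsilon}\Big[\frac\pi2+O\big(\rho_0^{2/5}+\rho_0\big)\Big].\tag{2}$$

(ii) For $\tilde n\to\infty$ and $\epsilon\to0$ at arbitrary relative rates, uniformly in $q$ and $\delta$,

$$N_P\ge\big(\pi-o(1)\big)\frac{\tilde n}{\epsilon},\qquad N_A\ge\Big(\frac\pi2-o(1)\Big)\frac{\tilde n}{\epsilon}.\tag{3}$$

(iii) There is an absolute $\epsilon_0>0$ such that for $\tilde n\ge2$, $\epsilon\le\epsilon_0$ and $\delta\le1/3$,

$$N_P=\Theta\Big(\frac{\tilde n}{\epsilon}(1+\rho)\Big),\qquad N_A=\Theta\Big(\frac{\tilde n}{\epsilon}(1+\rho_0)\Big).\tag{4}$$

The orders (4) also hold for complex amplitudes.

In the limit of (ii), the constants $\pi$ and $\pi/2$ are therefore exact whenever $\rho\to0$ and $\rho_0\to0$, respectively.

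### B. Read-out by Sampling

Counting outcomes in the computational basis solves Task P if

$$N\ge2\Big(q\tilde n+\frac\epsilon3\Big)\frac{\tilde n}{\epsilon^2}\ln\frac{2\tilde n}{\delta}.\tag{5}$$

This standard estimate holds for any $q\ge\max_ip_i$. It follows from a union bound and Bernstein's inequality $\Pr(|\hat p_i-p_i|\ge t)\le2\exp[-Nt^2/(2q+2t/3)]$ with $t=\epsilon/\tilde n$.

Conversely, for $\epsilon\le1/2$, every sampling procedure needs

$$N\ge\frac{\tilde n}{16\epsilon^2}\ln\frac{\tilde n}{64}.\tag{6}$$

So the empirical law of [1] has the correct order for $q=O(1/\tilde n)$, whatever measurement is used. It fails for $q=1$, where two states at an angle $O(\epsilon/\tilde n)$ have to be distinguished, which takes $\Omega(\tilde n^2/\epsilon^2)$ copies.

The derivation of (6) combines Fourier analysis of state identification, as in [10], with the second-moment argument for the walk on a hypercube [11]. For $m=\tilde n/2$ and a uniformly random $z\in\{\pm1\}^m$, take

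$$|a_z\rangle=\frac1{\sqrt m}\sum_{j}|j\rangle\big(\sqrt{1-\epsilon^2}\,|+\rangle+z_j\epsilon\,|-\rangle\big).$$

The probabilities are $(1\pm2z_j\epsilon\sqrt{1-\epsilon^2})/\tilde n\le q$, so a solution of Task P identifies $z$.

Expand $|a_z\rangle^{\otimes N}=\sum_I\big(\prod_{j\in I}z_j\big)|\phi_I\rangle$ over index sets $I$. Then $\nu(I)=\|\phi_I\|^2$ is the distribution of an initially empty set after $N$ steps, each of which toggles a uniformly chosen index with probability $\epsilon^2$. For any measurement $\{E_z\}$, the triangle inequality bounds the success probability by

$$2^{-m}\sum_z\big\|E_z^{1/2}|a_z\rangle^{\otimes N}\big\|^2\le\Big(\sum_I\sqrt{2^{-m}\nu(I)}\Big)^2 .$$

Under the uniform distribution, $Y=m-2|I|$ has mean $0$ and variance $m$. Under $\nu$, it has mean $M=m(1-2\epsilon^2/m)^N$ and variance at most $m$, since $(1-4\epsilon^2/m)^N\le(1-2\epsilon^2/m)^{2N}$. Split the sum at $Y=M/2$. The Cauchy–Schwarz and Chebyshev inequalities then bound the success probability by $16m/M^2\le(16/m)\,e^{8N\epsilon^2/m}$. As this must be at least $1/2$, (6) follows.

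### C. Coherent Read-out

Both upper bounds follow from one explicit estimate.

**Lemma.** Let $v_1,\dots,v_m$ be known non-zero vectors with $\mathrm{Re}\langle v_i|v_j\rangle=0$ for $i\ne j$, $\sum_j\|v_j\|^2\le S^2$ and $\|v_j\|\le s$. Let $\eta>0$ and $0<\gamma\le1/4$. If the $v_j$ and $a$ are real, all $\mu_j=\mathrm{Re}\langle v_j|a\rangle$ can be found up to $\eta$, with probability at least $1-\delta$, in at most

$$(1+5\gamma)\frac{\pi S}{2\eta}+\Big(\frac{4s}{\eta}+1\Big)B,\qquad B=\gamma^{-3/2}\ln\frac8\delta,\tag{7}$$

runs. For complex vectors, twice as many runs suffice.

As in [3–5], each $\mu_j$ gets an auxiliary register, called a 'pointer' here, with position $y_j$ and momentum $x_j$. The phase factor $e^{-\mathrm ix\cdot\mu}$ shifts every pointer by its $\mu_j$, and the positions are then measured.

The earlier procedures confine each momentum to an interval. The position errors then have tails, and suppressing these for all pointers at once costs the logarithm. Here, **each position is confined instead**, so that no error of the ideal procedure exceeds $\eta$. The momenta become unbounded, but the cost of the phase factor depends only on the norm of

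$$v(x)=\sum_jx_jv_j,$$

and $\|v(x)\|^2$ is a sum of independent terms that can be controlled as a whole.

The cosine profile used below is familiar from phase estimation [12] and the estimation of observables [13], where it is placed on the momentum. The smoothing by repeated convolution is classical [14].

#### 1. Pointer State

Each pointer lives on a circle of length $\ell=4(s+\eta)$, so that $x_j\in(2\pi/\ell)\mathbb Z$. Define

$$\Lambda=\ln\frac8\delta,\quad\kappa=\frac{\pi}{2(1-\gamma)\eta},\quad A=\frac{\eta\kappa S}{s},\quad L=\big\lceil\sqrt\gamma\,(A+B)\big\rceil,\quad\beta=\frac{\gamma^2\eta^2}{3L^2}.$$

Note that $L\ge\sqrt\gamma B=\Lambda/\gamma\ge8$.

Let $f_0(y)$ be the normalized function that is proportional to $\cos(\kappa y)$ for $|y|\le(1-\gamma)\eta$ and zero elsewhere. By Parseval's identity, its momentum distribution $P_0$ has the second moment $\|f_0'\|^2=\kappa^2$.

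The pointer state $f$ results from convolving $f_0$ a total of $L$ times with the uniform density on $[-\gamma\eta/L,\gamma\eta/L]$ and normalizing. It vanishes outside $[-\eta,\eta]$. With $\operatorname{sinc}t=\sin(t)/t$, its momentum distribution is

$$P(x)=\frac{P_0(x)D(x)}{Z},\qquad D(x)=\operatorname{sinc}^{2L}\Big(\frac{\gamma\eta x}{L}\Big),\qquad Z=\sum_xP_0(x)D(x).$$

For independent momenta with this distribution, it is now shown that

$$\Pr\big(\|v(x)\|>R\big)\le\frac\delta8,\qquad R=(1+\gamma)\frac s\eta(A+2B).\tag{8}$$

For all real $t$, one has $1-t^2/3\le\operatorname{sinc}^2t\le(1+t^2/3)^{-1}$. The left inequality is a Taylor bound. For the right one, the product formula of the sine gives $\operatorname{sinc}^2t\le e^{-t^2/3}$ if $|t|\le\pi$, and $\operatorname{sinc}^2t\le t^{-2}$ suffices otherwise. Hence

$$1-L\beta x^2\le D(x)\le(1+\beta x^2)^{-L}.$$

The right side gives $\mathbb E(1+\beta x_j^2)^L\le1/Z$. The left side gives $Z\ge1-L\beta\kappa^2$. Since $L\ge8$ and $\eta\kappa\le2\pi/3$ imply $L\beta\kappa^2\le\gamma/10$, it follows that $1/Z-1\le(1+\gamma)L\beta\kappa^2$.

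With $w_j=\|v_j\|^2/s^2\le1$, orthogonality yields $\|v(x)\|^2=s^2\sum_jw_jx_j^2$. Independence and convexity in $w_j$ then give

$$\mathbb E\Big(1+\frac{\beta\|v(x)\|^2}{s^2}\Big)^L\le\prod_j\mathbb E(1+\beta w_jx_j^2)^L\le\prod_j\Big[1+w_j\Big(\frac1Z-1\Big)\Big]\le\exp\frac{(1+\gamma)\gamma^2A^2}{3L}.$$

By Markov's inequality, $\beta\|v(x)\|^2/s^2\le e^u-1$ holds except with probability $e^{-\Lambda}=\delta/8$, where

$$u=\frac{(1+\gamma)\gamma^2A^2}{3L^2}+\frac\Lambda L\le\frac{17}{12}\gamma .$$

In this range, $e^u-1\le u/(1-u/2)\le(1+\gamma)u$. Moreover, $L\le\frac98\sqrt\gamma(A+B)$ gives $3\Lambda L/\gamma^2\le4B(A+B)$. Outside the exceptional event, therefore,

$$\|v(x)\|^2\le(1+\gamma)^2\frac{s^2}{\eta^2}\Big(A^2+\frac{3\Lambda L}{\gamma^2}\Big)\le R^2,$$

which proves (8).

#### 2. Shifting and Measuring the Pointers

The procedure has three steps.

1. Prepare the normalized restriction of $f^{\otimes m}$ to the finitely many momenta with $\|v(x)\|\le R$. By (8), it differs from $f^{\otimes m}$ by at most $\sqrt{2\cdot\delta/8}=\sqrt\delta/2$ in norm.
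2. Apply $e^{-\mathrm ix\cdot\mu}=e^{-\mathrm i\,\mathrm{Re}\langle v(x)|a\rangle}$. Appendix A achieves this with a norm error of at most $\sqrt\delta/2$ in at most $(1+\gamma)R+B$ runs, or twice as many for complex vectors.
3. Measure the positions $y_j\in[-\ell/2,\ell/2)$ and output them. On a finite momentum range, this measurement is realized exactly by a quantum Fourier transform onto a position grid with a uniformly random offset (cf. [5]).

The ideal final state is $\prod_jf(y_j-\mu_j)$. Because $|\mu_j|\le s$, no pointer wraps around the circle, so this state gives $\max_j|y_j-\mu_j|\le\eta$ with certainty. The actual state is within $\sqrt\delta$ of it and hence fails with probability at most $\delta$.

For $\gamma\le1/4$, one has $(1+\gamma)^2/(1-\gamma)\le1+5\gamma$ and $2(1+\gamma)^2\le4$. Thus $(1+\gamma)R+B$ is at most (7), which proves the lemma.

#### 3. Amplitudes and Probabilities

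For Task A, take $v_j=|j\rangle$, $S=\sqrt{\tilde n}$, $s=1$ and $\eta=\epsilon/\sqrt{\tilde n}$. This gives

$$N_A\le(1+5\gamma)\frac{\pi\tilde n}{2\epsilon}+\Big(\frac{4\sqrt{\tilde n}}{\epsilon}+1\Big)\frac{\ln(8/\delta)}{\gamma^{3/2}}.\tag{9}$$

The choice $\gamma=\min\{1/4,\rho_0^{2/5}\}$ yields the second bound in (2). For complex amplitudes, the vectors $\mathrm i|j\rangle$ are added and $\eta$ is divided by $\sqrt2$, which costs a constant factor.

Task P is solved in two stages, each with failure probability $\delta/2$. The first stage solves Task A with the coarse accuracy $\epsilon_1=\sqrt{\gamma\epsilon}$ in $O(\tilde n(1+\rho_0)/\epsilon_1)$ runs. If it succeeds, its output $b$ satisfies $\|b\|\le1+\epsilon_1$ and $|b_j|\le2\sqrt q$. If these bounds are violated, the procedure stops.

The second stage uses the identity

$$p_j=2\,\mathrm{Re}(b_j^*a_j)-|b_j|^2+|a_j-b_j|^2,$$

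whose last term is at most $\gamma\epsilon/\tilde n$. Apply the lemma to the non-zero vectors $v_j=b_j|j\rangle$, with $S=1+\epsilon_1$, $s=2\sqrt q$ and $\eta=(1-\gamma)\epsilon/(2\tilde n)$. This determines every $p_j$ up to $2\eta+\gamma\epsilon/\tilde n=\epsilon/\tilde n$. Since $\rho_0\le\rho$, both stages together take

$$\frac{\tilde n}{\epsilon}\Big[\pi+O\big(\gamma+\sqrt{\epsilon/\gamma}+\rho\,\gamma^{-3/2}\big)\Big]$$

runs. Choosing $\gamma=\min\{1/4,\epsilon^{1/3}+\rho^{2/5}\}$ proves part (i) and the upper bounds of part (iii). Complex amplitudes again cost only a constant factor.

### D. Lower Bounds

#### 1. Leading Constant

The proof of (3) uses the observation of W. Górecki et al. [15, 16] that a bounded number of runs limits the bandwidth of the final state as a function of the unknown parameters. Their bounds concern mean squared errors. For the maximum error, the following fact is needed, which is proved in Appendix B.

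*For every $0<c<\pi/2$ there is a $\lambda<1$ with this property: if the Fourier transform of $g\in L^2(\mathbb R^{\tilde n})$ vanishes outside the centered ball of radius $c\sqrt{\tilde n}/h$, then every axis-parallel cube $Q$ of half-width $h$ satisfies*

$$\int_Q|g|^2\le\lambda^{\tilde n}\int_{\mathbb R^{\tilde n}}|g|^2.\tag{10}$$

*Family of solvers.* Let $\bar a=(1,\dots,1)^T/\sqrt{\tilde n}$, and let $H$ be the Hadamard gate. For $\theta\in\mathbb R^{\tilde n}$, set

$$U_\theta=\exp(\theta\bar a^T-\bar a\theta^T)\,H^{\otimes n}.$$

This prepares $a(\theta)=\cos(r)\,\bar a+\operatorname{sinc}(r)\,\theta_\perp$, where $\theta_\perp=\theta-(\bar a\cdot\theta)\bar a$ and $r=\|\theta_\perp\|$.

Put $\eta=\epsilon/\sqrt{\tilde n}$ and $\omega=\min\{\epsilon^{-1/4},\tilde n^{1/8}\}$, so that $\omega\to\infty$. Draw $\theta$ with the density $\varphi^2$, where

$$\varphi(\theta)=\prod_j\frac1{\sqrt{\omega\eta}}\cos\frac{\pi\theta_j}{2\omega\eta}$$

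on $[-\omega\eta,\omega\eta]^{\tilde n}$ and $\varphi=0$ elsewhere. Then $r^2\le\omega^2\epsilon^2\le\epsilon^{3/2}$.

By Chebyshev's inequality, $|\bar a\cdot\theta|\le\omega^2\eta$ holds with probability at least $1-\omega^{-2}$. In this event, $\|\theta-\theta_\perp\|_\infty\le\tilde n^{-1/4}\eta$, and uniformly in $j$,

$$a_j=\frac1{\sqrt{\tilde n}}+\theta_j+o(\eta),\qquad p_j=\frac1{\tilde n}+\frac{2\theta_j+o(\eta)}{\sqrt{\tilde n}}.$$

In particular, $p_j\le2/\tilde n\le q$ eventually. A procedure for either task therefore locates $\theta$ in a cube of half-width $h$ with probability at least $1/2-o(1)$. Here $h=(1+o(1))\eta$ for Task A and $h=(1/2+o(1))\eta$ for Task P.

*Bandwidth.* Fix all classical random choices at their best values and defer all measurements. The procedure then measures a unit vector $\Phi(\theta)$ with components $\Phi_y(\theta)$, and the outcome $y$ selects a cube $Q_y$.

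For complex $\theta$, the Hermitian part of $\theta\bar a^T-\bar a\theta^T$ has norm at most $\|\mathrm{Im}\,\theta\|$, so that $\|U_\theta^{\pm1}\|\le e^{\|\mathrm{Im}\,\theta\|}$. After $N$ runs, $\Phi$ is thus an entire function with $\|\Phi(\theta)\|\le e^{N\|\mathrm{Im}\,\theta\|}$. By the Paley–Wiener–Schwartz theorem, the Fourier transform of every $\Phi_y$ is supported in the ball of radius $N$.

Let $\varphi_0$ be the projection of $\varphi$ onto frequencies of norm at most $R_0=\tilde n/(\epsilon\sqrt\omega)$. Then

$$\|\varphi-\varphi_0\|\le\frac{\|\nabla\varphi\|}{R_0}=\frac{\pi}{2\sqrt\omega},$$

and the frequencies of $\varphi_0\Phi_y$ lie in the ball of radius $N+R_0$.

Suppose that $N+R_0\le c\sqrt{\tilde n}/h$ for a fixed $c<\pi/2$. By (10) and $\sum_y|\Phi_y|^2=1$, the square root of the success probability is

$$\Big(\sum_y\int_{Q_y}|\varphi\,\Phi_y|^2\Big)^{1/2}\le\|\varphi-\varphi_0\|+\lambda^{\tilde n/2}\|\varphi_0\|=o(1),$$

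which is a contradiction. Since $R_0=o(\tilde n/\epsilon)$ and $c<\pi/2$ was arbitrary, part (ii) follows. The hard fields are small perturbations of the uniform reference state of [1].

#### 2. Failure Probability

The dependence on $\delta$ follows from the polynomial method (cf. [17, 18]). Let $\epsilon\le1/10$ and $\delta\le1/3$.

Let $a^{(0)}$ be the non-negative unit vector whose first two entries are $\sqrt{q/2}$ and whose other entries are equal. Let $d=(|0\rangle-|1\rangle)/\sqrt2$. The solver prepares $a^{(0)}$ and then rotates the plane of these two vectors by an angle $\theta$, which gives $\cos\theta\,a^{(0)}+\sin\theta\,d$. For $0\le\theta\le0.4\sqrt q$, all probabilities are at most $q$, and $p_0-p_1=\sqrt q\sin2\theta$.

Set $\Delta=4\epsilon/(\tilde n\sqrt q)$, so that $2\Delta\le0.4\sqrt q$. Let $T(\theta)$ be the probability that the output satisfies $\hat p_0-\hat p_1\le2\epsilon/\tilde n$. Then $T(0)\ge2/3$. On $[\Delta,2\Delta]$, one has $p_0-p_1>4\epsilon/\tilde n$ and hence $T\le\delta$.

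The function $T$ is a trigonometric polynomial of degree at most $2N$ with values in $[0,1]$. Bernstein's inequality for such polynomials gives $|T^{(k)}|\le(2N)^k$.

Interpolate $T$ at the points $\Delta(1+i/k)$, $i=0,\dots,k-1$. At $\theta=0$, the absolute values of the Lagrange weights sum to at most

$$\sum_i\frac{(2k)^{k-1}}{i!\,(k-1-i)!}\le(4e)^{k-1}.$$

Together with the interpolation remainder, this gives

$$\frac23\le(4e)^{k-1}\delta+\Big(\frac{4eN\Delta}{k}\Big)^k.$$

Take the largest $k$ with $(4e)^{k-1}\delta\le1/3$. Then $k\ge\ln(1/\delta)/\ln(12e)$ and $N\ge k/(12e\Delta)$, so that $N_P=\Omega(\tilde n\rho/\epsilon)$.

For Task A, use $a_0-a_1=\sqrt2\sin\theta$, $\Delta=4\epsilon/\sqrt{\tilde n}$ and the event $\hat a_0-\hat a_1\le2\epsilon/\sqrt{\tilde n}$. The same argument gives $N_A=\Omega(\tilde n\rho_0/\epsilon)$.

The remaining term $\Omega(\tilde n/\epsilon)$ in (4) follows from part (ii) for $\epsilon\le\epsilon_0$ and $\tilde n$ above an absolute constant. Below that constant, $\rho$ and $\rho_0$ are bounded away from zero, so the bounds just derived contain this term. This completes the proof of Theorem 1.

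## III. Comparison with the Empirical Study

The simulations of [1] use the uniform state with $\epsilon=0.1$ and $\delta=0.5$. For this state, it suffices to solve Task A with the accuracy $\sqrt{1.1}-1$ and to square the results. Table I evaluates (9) accordingly with $\gamma=1/4$, and (5) with $q=1/\tilde n$. No simulations were performed for the present work.

| | $n=8$ | $n=10$ | $n=12$ |
|---|---|---|---|
| sampling, bound (1) | $2.3\cdot10^7$ | $4.4\cdot10^8$ | $8.2\cdot10^9$ |
| sampling, bound (5) | $3.7\cdot10^5$ | $1.8\cdot10^6$ | $8.3\cdot10^6$ |
| sampling, observed in [1] | 225 206 | 1 187 631 | 5 669 580 |
| coherent read-out, bound (9) | $4.8\cdot10^4$ | $1.4\cdot10^5$ | $4.2\cdot10^5$ |

*Table I. Numbers of runs for the reference situation of [1]. The bounds are rounded up.*

Bound (5) lies within a factor of $1.7$ of these observations. At $n=12$, the guaranteed number of coherent runs is more than 13 times smaller than the observed number of shots.

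## IV. Extension to General Observables and the Lattice Boltzmann Method

In many flow solvers, the grid register remains entangled with velocity or ancilla qubits. The confined pointers also cover this situation, although without the sharp constant.

**Theorem 2.** Let $O_1,\dots,O_m$ be known Hermitian operators, which need not commute. Let $\sigma>0$ be a known bound with $\sum_j\mathrm{Var}(O_j)\le\sigma^2$ in the state $U|0\rangle$. Then all $\mu_j=\langle O_j\rangle$ can be found up to $\eta$, with probability at least $1-\delta$, in

$$O\Big(\Big\lceil\frac\sigma\eta\Big\rceil\ln\frac2\delta\Big)\tag{11}$$

runs, independently of $m$ and of the dimension.

The proof uses Theorem 1.1 of R. Kothari and R. O'Donnell [19]. Given controlled access to a circuit that samples a real random variable and to its inverse, their algorithm makes $O(k)$ calls. With probability at least $2/3$, it returns the mean up to $1/k$ times the standard deviation. The median of a constant number of repetitions lowers the failure probability to $1/400$.

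Take pointers proportional to $\cos(\pi y/(2\eta))$ on $[-\eta,\eta]$, on a circle of length $4(\max_j\|O_j\|+\eta)$. Cut off each momentum symmetrically at a value so large that the joint state changes by at most $0.1$ in norm. The $x_j$ are then independent with mean zero and $\mathbb Ex_j^2\le\pi^2/(4\eta^2)$. The cross terms therefore vanish in the average of $\sigma_x^2=\mathrm{Var}(\sum_jx_jO_j)$, and

$$\mathbb E\,\sigma_x^2\le\frac{\pi^2\sigma^2}{4\eta^2}.$$

One run followed by a known change of basis samples the observable $\sum_jx_jO_j$, whose mean is $x\cdot\mu$. Controlled on $x$, execute the estimator of [19] unitarily with $k=\lceil16\sigma/\eta\rceil$, padded to a common sequence of controlled calls. Multiply by $e^{-\mathrm i\hat\mu}$, where $\hat\mu$ is the content of its output register, and undo the estimator. The squared distance to the exactly shifted pointer state is

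$$\mathbb E\,\big|e^{-\mathrm i\hat\mu}-e^{-\mathrm ix\cdot\mu}\big|^2\le\frac{\mathbb E\,\sigma_x^2}{k^2}+\frac4{400}<0.02 .$$

The measured positions are thus all correct except with probability $(0.1+\sqrt{0.02})^2<0.1$. Among $O(\ln(2/\delta))$ repetitions, a majority is entirely correct with probability at least $1-\delta$. In that case all coordinatewise medians are correct, which proves the theorem.

For $\eta\le\sigma/20$ and $\delta\le1/3$, the order (11) is optimal in the worst case. This follows from subsection II D 2 with $\tilde n=2$ and $O_j=\sigma|j\rangle\langle j|$.

Theorem 2 replaces the factor $\ln(m/\delta)$ of [9] by $\ln(2/\delta)$ whenever a variance bound is known. The case of an unknown variance, which [9] also covers, is not treated here. For observables of norm at most one, (11) gives $O(\sqrt m/\eta)$ runs at constant $\delta$, without the logarithms of [6].

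For the lattice Boltzmann method, suppose that the distribution function of velocity $c_k$ at grid point $i$ equals $\mathcal M\langle\Pi_{ik}\rangle$. Here $\mathcal M$ is the total mass, and the $\Pi_{ik}$ are mutually orthogonal projectors. Densities and momentum components correspond to the observables

$$\sum_k\Pi_{ik}\qquad\text{and}\qquad\sum_k\frac{c_{k,\alpha}}{c_{\max}}\Pi_{ik},\qquad c_{\max}=\max_k\|c_k\|.$$

Their second moments, summed over all $i$ and directions $\alpha$, are at most $2$. On $N_x$ grid points, $O(N_x\ln(2/\delta)/\epsilon)$ runs therefore give all densities up to $\epsilon\mathcal M/N_x$ and all momentum components up to $\epsilon c_{\max}\mathcal M/N_x$. This number does not depend on the size of the velocity set.

## V. Conclusion

Table II summarizes the results for the read-out task of [1].

| procedure | runs for Task P at constant $\delta\le1/3$ |
|---|---|
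| sampling, any state [1] | $O(\tilde n^2\ln(\tilde n)/\epsilon^2)$ |
| sampling, $q=O(1/\tilde n)$, best measurement | $\Theta(\tilde n\ln(\tilde n)/\epsilon^2)$ |
| coherent, previous bound [9] | $O(\tilde n\ln(\tilde n)/\epsilon)$ |
| coherent, any state (Theorem 1) | $\Theta(\tilde n/\epsilon)$ |
| coherent, real state, $q\to0$, $\epsilon\to0$ (Theorem 1) | $(\pi+o(1))\,\tilde n/\epsilon$ |

*Table II. Numbers of runs for large $\tilde n$ and small $\epsilon$.*

The logarithm observed in [1] is unavoidable for independently prepared states, but it disappears under coherent read-out. For real fields without dominant peaks, no black-box procedure can improve the leading term obtained here.

Only the runs of an ideal solver were counted. The procedure also needs a pointer register for every field value, auxiliary state preparations between the runs, and coherence over many runs. It is therefore suited to fault-tolerant devices on which the solver dominates the cost. The trade-off between runs and auxiliary memory remains open, as do the exact constants for complex fields and for Task P with strongly peaked fields.

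## Appendix A: Implementing the Phase Factor

The construction adapts qubitization [20], the factorization of matrix polynomials [21, 22] and the idea of D. W. Berry et al. [23] to control the direction of a quantum walk. It is given in full because the leading constant depends on it.

### 1. Polynomial Approximation

Write $e^{-\mathrm iR(w+1/w)/2}=\sum_kc_kw^k$, and put $\tau=\sqrt\gamma$ and $\xi=\delta/16$. Cauchy's estimate on $|w|=e^{\pm\tau}$ and $\sinh\tau\le(1+\gamma)\tau$ give

$$\sum_{|k|>K}|c_k|\le\frac2\tau\,e^{-\tau[K-(1+\gamma)R]}.$$

Let $K$ be the smallest odd integer for which the right side is at most $\xi$. Then

$$K+3\le(1+\gamma)R+\frac\Lambda\tau+\frac{\ln(4/\tau)}{\tau}+5\le(1+\gamma)R+B.$$

Indeed, $B\ge4/\gamma\ge16$, and the last three terms of the middle expression are at most $0.25B$, $0.37B$ and $0.32B$.

The function $F(w)=(1+\xi)^{-1}\sum_{|k|\le K}c_kw^k$ satisfies $F(w)=F(1/w)$, and for real $\vartheta$,

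$$|F(e^{\mathrm i\vartheta})|\le1,\qquad\big|F(e^{\mathrm i\vartheta})-e^{-\mathrm iR\cos\vartheta}\big|\le2\xi.\tag{A1}$$

### 2. Factorization

By the Fejér–Riesz theorem, there is a Laurent polynomial $\tilde F$ with exponents in $[-K,K]$ and $|F|^2+|\tilde F|^2=1$ on the unit circle. With the even and odd parts $F_e$ and $F_o$, define

$$C(F)=\begin{pmatrix}F_e&F_o\\F_o&F_e\end{pmatrix},\qquad\mathcal D=\begin{pmatrix}1&0\\0&w\end{pmatrix},\qquad M(w)=\begin{pmatrix}\mathcal D^{-1}C(F)\mathcal D\\\mathcal D^{-1}C(\tilde F)\mathcal D\end{pmatrix}.$$

Since $C(F)|\pm\rangle=F(\pm w)|\pm\rangle$, and likewise for $\tilde F$, the $4\times2$ matrix $M(w)=\sum_kM_kw^k$ is an isometry for $|w|=1$. Its exponents lie in $\{-J,-J+2,\dots,J\}$ with $J=K+1$.

The coefficient of $w^{2J}$ in $M^\dagger M=\mathbf 1$ gives $M_{-J}^\dagger M_J=0$. Let $\Pi$ project onto the range of $M_J$, and set $T_\Pi=w\Pi+w^{-1}(\mathbf 1-\Pi)$. Then $T_\Pi^{-1}M$ is an isometry of the same form with $J-1$ in place of $J$. By induction,

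$$M=T_{\Pi_1}\cdots T_{\Pi_J}M^{(0)}$$

with a constant isometry $M^{(0)}$.

Start two auxiliary qubits in $|0\rangle|+\rangle$. Apply $\mathcal D^{-1}$ to the second qubit, then a unitary extension of $M^{(0)}$, then the $J$ factors, and finally $\mathcal D$ to the second qubit. The amplitude for returning to the initial state is $\langle+|C(F)|+\rangle=F(w)$.

### 3. Realization by Runs

Using one extra qubit, choose a known unitary $V_x$ with $\langle0|V_x^\dagger U|0\rangle=\langle v(x)|a\rangle/R$. For real vectors, set $G=V_x^\dagger U$ and $|\chi\rangle=|0\rangle$. For complex vectors, set

$$G=|0\rangle\langle0|\otimes V_x^\dagger U+|1\rangle\langle1|\otimes U^\dagger V_x,\qquad|\chi\rangle=|+\rangle|0\rangle .$$

One application of $G$ costs one or two runs, respectively. In both cases, $z=\langle\chi|G|\chi\rangle=x\cdot\mu/R$ is real.

For $|z|<1$, define unit vectors $\chi_0,\chi_1\perp\chi$ by

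$$G^\dagger\chi=z\chi+\sqrt{1-z^2}\,\chi_0,\qquad G\chi=z\chi+\sqrt{1-z^2}\,\chi_1 .$$

Let $\mathcal E_i$ be the plane with the basis $(\chi,\chi_i)$. Both $G:\mathcal E_0\to\mathcal E_1$ and $G^\dagger:\mathcal E_1\to\mathcal E_0$ have the matrix

$$\hat G=\begin{pmatrix}z&\sqrt{1-z^2}\\\sqrt{1-z^2}&-z\end{pmatrix},$$

and the known reflection $2|\chi\rangle\langle\chi|-\mathbf 1$ has the matrix $\sigma_Z$ on both planes. The matrix $W=\sigma_Z\hat G$ has the eigenvalues $e^{\pm\mathrm i\vartheta}$ with $\cos\vartheta=z$, and $W^{-1}=\hat G\sigma_Z$. Now substitute $W$ for $w$:

* The initial $\mathcal D^{-1}$ takes one controlled $G$. Afterwards both branches lie in $\mathcal E_1$, because $\chi\in\mathcal E_1$.
* Each $T_\Pi$ consists of a reflection controlled on $\mathbf 1-\Pi$, one uncontrolled $\hat G$, and a reflection controlled on $\Pi$. Here $\hat G$ is realized alternately by $G^\dagger$ and $G$.
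* The final $\mathcal D$ takes one controlled $G^\dagger$ and a controlled reflection. The branches end in different planes, but the $\chi$-component is the first coordinate in both.

These $J+2=K+3$ applications have the return amplitude $F(W)_{11}=F(e^{\mathrm i\vartheta})$. For $|z|=1$, the state never leaves the line of $\chi$, and the same formula holds.

By (A1), the final state differs from $e^{-\mathrm ix\cdot\mu}$ times the initial state by at most $\sqrt{4\xi}=\sqrt\delta/2$. Only $V_x$ depends on $x$, so the same number of runs and the same error bound apply to superpositions of momenta.

## Appendix B: Concentration of Band-Limited Functions on a Cube

By translation and scaling, it suffices to prove (10) for $Q=I^{\tilde n}$ with $I=[-1,1]$. Let $\mathcal P$ project onto frequencies of norm at most $c\sqrt{\tilde n}$. For $t>0$, a comparison of Fourier multipliers gives $\mathcal P\le e^{tc^2\tilde n}e^{t\nabla^2}$. Since the heat operator factorizes over the coordinates,

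$$\|1_Q\mathcal P\|^2=\|1_Q\mathcal P1_Q\|\le\lambda^{\tilde n},\qquad\lambda=e^{tc^2}\big\|1_Ie^{t\partial^2}1_I\big\| .$$

It remains to find a $t$ with $\lambda<1$. Fix $c<c_1<\pi/2$, and set $\psi(y)=\cos(c_1y)$ and $b=\pi/(2c_1)-1>0$. On the whole real line,

$$1_I\psi\le\psi+1_{\{|y|>1+b\}}.$$

The heat kernel is a Gaussian of variance $2t$. For $y\in I$, therefore,

$$\big(e^{t\partial^2}1_I\psi\big)(y)\le e^{-tc_1^2}\psi(y)+2e^{-b^2/(4t)}\le\Big(e^{-tc_1^2}+\frac{2e^{-b^2/(4t)}}{\cos c_1}\Big)\psi(y).$$

The kernel is symmetric and positive, and $\psi>0$ on $I$. By Schur's test, the bracket on the right bounds $\|1_Ie^{t\partial^2}1_I\|$. Hence $\lambda\le1-(c_1^2-c^2)t+o(t)$ for $t\to0$. This is below $1$ for a sufficiently small $t$ that does not depend on $\tilde n$, which proves (10).
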